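# Turbulent equilibrium of arbitrary covariance and the range of validity of the bimodal Arrhenius law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsugé's bimodal Maxwellian solves the equilibrium equations of tertiary molecular chaos, but its covariance matrix has rank one, so it cannot represent even isotropic turbulence. Here these equations are solved for covariance of any rank. For models ranging from Maxwell molecules to hard spheres, a locally unique equilibrium exists for every small covariance of mass, momentum and energy, and for every covariance near that of a generic bimodal state of finite amplitude. Its high-energy tail is estimated pointwise. A bimodal Arrhenius law, corrected for the density–temperature correlation, follows with relative error $O(\eta^2(1+\beta))$ whenever this quantity is at most unity. Here $\eta$ is the small turbulent intensity and $\beta$ the Zel'dovich number. An exact solution shows that neither the error nor the range can be improved in order. The rate variance is found to the same accuracy. For Maxwell molecules at fixed density, existence and uniqueness are proved with no smallness condition.

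## 1. Introduction — A perspective on the bimodal theory and what it leaves out

A reaction with high activation energy is carried by a few fast molecules. Their number depends exponentially on the temperature, so modest turbulence can change the mean rate by a large factor. A kinetic theory of this effect must give the tail of the pair distribution with small *relative* error.

Tsugé and Sagara [1] approached the problem by keeping the two-particle correlation and discarding the three-particle one (tertiary molecular chaos). For turbulence in the temperature alone, the equilibrium equations were solved in [2,3]. Tsugé [4] extended the solution to fluctuating density and velocity. It is the mean of two Maxwellians, and its reaction rate is the mean of two Arrhenius rates.

In all these solutions one mode carries every fluctuation. Mass, energy and the three momentum components are therefore perfectly correlated, and the Reynolds stress has rank at most one. Collisions conserve the covariance of these five quantities. A homogeneous gas with two independent fluctuations can thus never approach a bimodal state, and the rate law of [4] has not been derived for it.

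Related work does not fill this gap. Chliamovitch, Malaspinas and Chopard [5] treat pair equilibria under a different, maximum-entropy closure. Miller [6] proves relaxation for the untruncated hierarchy under a condition that makes the above covariance vanish. The stochastic Galerkin systems analysed by Liu and Jin [7] have a similar structure, but are studied as they relax to a fixed Maxwellian.

This paper has three aims. The first is to pass from the five fluctuation parameters of [4] to all fifteen. The second is to find the rate and its variance in these states, with a sharp range of validity. The third is to remove smallness altogether for Maxwell molecules.

## 2. Turbulent equilibrium

We set the gas constant to unity and take isotropic scattering with collision rate $V^\gamma$, where $V=|v-v_*|$ and $0\le\gamma\le1$. Hard spheres have $\gamma=1$ and Maxwell molecules have $\gamma=0$. Put

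$$Q(g,h)=\tfrac12\int V^\gamma\langle g'h'_*+g'_*h'-gh_*-g_*h\rangle\,dv_*,\qquad L_g=2Q(g,\cdot).\tag{1}$$

Here $v',v'_*=(v+v_*\pm Ve)/2$, and $\langle\cdot\rangle$ is the average over unit vectors $e$.

The pair distribution is $f_2=ff_*+\psi$, with $\psi=\sum_i\phi_i\phi_{i*}$ resolved into real modes. A turbulent equilibrium is a pair $(f,\psi)$ satisfying Eqs. (24) and (25) of [4]:

$$Q(f,f)+\sum_iQ(\phi_i,\phi_i)=0,\qquad L_f\phi_i=0.\tag{2}$$

In a homogeneous gas out of equilibrium, the left sides equal $\partial_tf$ and $\partial_t\phi_i$. Let $\Pi h=\int(1,v,|v|^2)h\,dv$. Since $\Pi Q=0$, the mean and covariance

$$\mu=\Pi f,\qquad \Psi=\sum_i(\Pi\phi_i)(\Pi\phi_i)^{\mathsf T}\tag{3}$$

are conserved, and they are the natural data for (2).

The bimodal state built on Maxwellians $M_\pm$ with parameters $(n_\pm,u_\pm,T_\pm)$ is

$$f^0=\tfrac12(M_++M_-),\qquad\phi^0=\tfrac12(M_+-M_-).\tag{4}$$

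Its covariance is $c_0c_0^{\mathsf T}$, with $c_0=\Pi\phi^0$.

Fix a Maxwellian $m$ hotter than all others that occur, and put $\nu=(1+|v|)^\gamma$. Let $X$ be the space of continuous functions with finite norm $\|h\|=\sup|h|/m$, and let $Y=\nu X$. Let $X_0,Y_0$ be their subspaces on which $\Pi=0$. As $m'm'_*=mm_*$ and $V^\gamma\le\nu\nu_*$, the map $Q:X\times X\to Y_0$ is bounded.

Call the state (4) *regular* if $L_{f^0}:X_0\to Y_0$ is invertible. Inverses below always refer to these two spaces. Appendix A proves three facts.

- $L_M$ is invertible for every Maxwellian $M$, so states with $M_+=M_-$ are regular.
- For any given $u_\pm,T_\pm$, all but finitely many ratios $n_+/n_-$ give regular states.
- For $\gamma=0$, every bimodal state is regular.

**Result 1.** *Let (4) be regular. For every $\mu$ near $\Pi f^0$ and every positive semidefinite $\Psi$ near $c_0c_0^{\mathsf T}$, there is exactly one turbulent equilibrium with data $(\mu,\Psi)$, modes in $X$, and $f$ near $f^0$ in $X$. It depends analytically on the data.*

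For $f$ near $f^0$, the map $(L_f,\Pi):X\to Y_0\times\mathbb R^5$ is invertible. The null space of $L_f$ therefore has a basis $h_1(f),\dots,h_5(f)$, analytic in $f$, whose moments are the coordinate vectors of $\mathbb R^5$. The second equation of (2) and the data then force

$$\psi=\sum_{a,b}\Psi_{ab}\,h_a(f)\,h_b(f)_*.$$

This holds equally for the continuum of modes used in [4]. Conversely, any factorization $\Psi=\sum_i c_ic_i^{\mathsf T}$ supplies modes $\phi_i=\sum_ac_{ia}h_a(f)$. It remains to solve

$$Q(f,f)+\sum_{a,b}\Psi_{ab}\,Q\big(h_a(f),h_b(f)\big)=0,\qquad\Pi f=\mu.\tag{5}$$

At the state (4), a variation $k\in X_0$ of $f$ changes the single mode by $-L_{f^0}^{-1}L_{\phi^0}k$. The derivative of the first expression in (5) on $X_0$ is thus

$$L_{f^0}-L_{\phi^0}L_{f^0}^{-1}L_{\phi^0}=L_{M_+}L_{f^0}^{-1}L_{M_-},$$

because $L_{M_\pm}=L_{f^0}\pm L_{\phi^0}$. Each factor is invertible and $\Pi$ is onto, so the analytic implicit function theorem applies (Q.E.D.).

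Closeness in $X$ gives no relative accuracy in the tail. We obtain that accuracy in two regimes.

**(i) Weak turbulence of arbitrary covariance.** Let $(n,u,T)$ be the parameters of the Maxwellian with moments $\mu$. Put $\eta^2=\operatorname{tr}\Psi$, measured in the frame and units where $(n,u,T)=(1,0,1)$. Linearization about $\mu$ turns $\Psi$ into the covariance of the fluctuations of $n$, $u$ and $T$. Let $\delta n,\delta T$ be the root-mean-square fluctuations of density and temperature, and $\rho$ their correlation coefficient.

If $\tau$ is the gradient of $T$ with respect to $\mu$, then $(\delta T)^2=\tau^{\mathsf T}\Psi\tau$. Put $c_0=\Psi\tau/\delta T$, taking $c_0=0$ and $\rho=0$ if $\delta T=0$. By Cauchy's inequality $\Psi-c_0c_0^{\mathsf T}$ is positive semidefinite, and it annihilates $\tau$. Define $M_\pm$ by $\Pi M_\pm=\mu\pm c_0$. Then

$$n_\pm=n\pm\rho\,\delta n,\qquad T_\pm=T\pm\delta T+O(\eta^2).\tag{6}$$

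The equilibrium is the one given by Result 1 about the single Maxwellian.

**(ii) Finite temperature fluctuation with weak additional turbulence.** Fix a regular state (4) with $T_+>T_-$ and $n_+<3n_-$. The density condition is automatic at constant pressure. Take $\mu=\Pi f^0$, and let $\Psi-c_0c_0^{\mathsf T}$ be any positive semidefinite matrix of trace $\eta^2$.

In both regimes write $\Psi=c_0c_0^{\mathsf T}+\sum_{i=1}^5c_ic_i^{\mathsf T}$, let $\phi_i$ be the mode with moments $c_i$, and put

$$F_\pm=f\pm\phi_0=M_\pm+r_\pm .$$

Then $\Pi r_\pm=0$, and (2) is equivalent to

$$L_{M_\pm}r_\pm=-Q(r_\pm,r_\pm)-\sum_{i\ge1}Q(\phi_i,\phi_i),\qquad L_{f^0}\phi_i=-Q(r_++r_-,\phi_i)\quad(i\ge1).\tag{7}$$

Interchange the labels if necessary so that $T_+\ge T_-$. Now choose the frame and units in which $M\equiv M_+=(2\pi)^{-3/2}e^{-|v|^2/2}$, and put

$$E=1+|v|^2/2,\qquad x=\eta^2E.$$

**Result 2.** *In either regime, for small $\eta$ and all $v$,*

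$$|r_\pm|\le CMxe^{Cx},\qquad|\phi_i|\le CMx^{1/2}e^{Cx}\ \ (i\ge1),\qquad M_-\le CMe^{Cx}.\tag{8}$$

*In (i), the constant and the threshold for $\eta$ are uniform over all covariances. In (ii), they depend on the fixed bimodal state.*

The proof is in Appendix B. We have

$$f_2=\tfrac12(F_+F_{+*}+F_-F_{-*})+\sum_{i\ge1}\phi_i\phi_{i*}.$$

With $f_2^0=\frac12(M_+M_{+*}+M_-M_{-*})$, the bounds (8) therefore give

$$|f_2-f_2^0|\le CMM_*\,(x+x_*)\,e^{C(x+x_*)}.\tag{9}$$

Since $MM_*\le2f_2^0$, the pair distribution is positive and relatively close to the bimodal one for all energies up to a small multiple of $\eta^{-2}$.

## 3. Turbulent chemical reactions

We use the collision model of [4], with the reactants taken as fixed fractions of mechanically identical molecules. Up to a constant factor, the mean rate is

$$W=I[f,f]+\sum_iI[\phi_i,\phi_i],\qquad I[g,h]=\iint_{V>V_c}V\Big(1-\frac{V_c^2}{V^2}\Big)gh_*\,dv\,dv_*.\tag{10}$$

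A Maxwellian gives Arrhenius' law, $W_0(n,T)=4n^2(T/\pi)^{1/2}e^{-V_c^2/4T}$. Put

$$W^\pm=W_0(n_\pm,T_\pm),\qquad\beta=V_c^2/4T_+,\qquad\varepsilon=\eta^2(1+\beta).$$

**Result 3.** *In either regime, for small $\eta$ and every $\beta\ge0$,*

$$\left|\frac{W}{\frac12(W^++W^-)}-1\right|\le C\varepsilon e^{C\varepsilon}.\tag{11}$$

To see this, introduce $U=(v+v_*)/2$ and $s=V^2/4-\beta$. The integrand of $I[M,M]$, divided by $W^+$, becomes the probability measure

$$\pi^{-3/2}e^{-|U|^2}dU\;\,se^{-s}ds\qquad(s>0),\tag{12}$$

which does not involve $\beta$. Also $x+x_*=\eta^2(2+\beta+|U|^2+s)$. For small $\eta$ and $k=\frac12$ or $1$, it follows that

$$\text{the mean of }(x+x_*)^ke^{C(x+x_*)}\text{ under (12) is at most }C'\varepsilon^ke^{C\varepsilon}.\tag{13}$$

Integrating (9) now gives (11) (Q.E.D.).

In regime (i), the $O(\eta^2)$ term of (6) changes $W^\pm$ by a factor $e^{O(\varepsilon)}$. For $\varepsilon\le1$ and any covariance we obtain

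$$\boxed{\,W=\tfrac12\big[W_0(n+\rho\,\delta n,\,T+\delta T)+W_0(n-\rho\,\delta n,\,T-\delta T)\big]\,\big(1+O(\varepsilon)\big).}\tag{14}$$

The law of [4] is the case $\rho=1$, whereas fluctuations at constant pressure have $\rho=-1$. Reynolds stress and turbulent heat flux enter only the error term. No expansion in $\beta\,\delta T/T$ has been made. That product may be of order $1/\eta$, in which case the rate increase is exponentially large.

The estimate is sharp. A collision conserves $v\cdot v_*$, so for every $\gamma$ and $\sigma$,

$$f=M,\qquad\phi_j=\sigma v_jM\quad(j=1,2,3)\tag{15}$$

solves (2) exactly. This is isotropic velocity turbulence with $\delta T=0$ and $\eta^2=3\sigma^2$. Under (12), the mean of $v\cdot v_*=|U|^2-\beta-s$ is $-\beta-\frac12$. Hence

$$W=W_0\big[1-\sigma^2(\beta+\tfrac12)\big].\tag{16}$$

The error in (14) is thus attained in order. Once $\sigma^2(\beta+\frac12)>1$, tertiary chaos predicts a negative rate, so the restriction $\beta\lesssim\eta^{-2}$ belongs to the closure itself.

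## 4. Reaction rate variance

Under tertiary chaos, only the part of the rate fluctuation that is linear in the fluctuation of $f$ correlates with the fluid variables. Its variance is

$$(\delta W)^2=\sum_{i\ge0}\big(2I[f,\phi_i]\big)^2.\tag{17}$$

This is Eqs. (54) and (61) of [4], without the term arising there from the triple correlation.

**Result 4.** *In either regime, for small $\varepsilon$,*

$$\Big(\frac{\delta W}{W}\Big)^2=\Big(\frac{W^+-W^-}{W^++W^-}\Big)^2+O(\varepsilon).\tag{18}$$

Indeed, (8) and (13) give

$$2I[f,\phi_0]=\tfrac12\big(I[F_+,F_+]-I[F_-,F_-]\big)=\tfrac12(W^+-W^-)+O(\varepsilon)W^+ .$$

They also give $|I[f,\phi_i]|\le C\varepsilon^{1/2}W^+$ for $i\ge1$. Squaring, adding and using (11) proves (18) (Q.E.D.).

In regime (i), the right side of (18) is $\tanh^2(\beta\,\delta T/T)+O(\eta+\varepsilon)$. The saturation of the relative variance at unity, found in [4] for one mode, therefore persists at full rank.

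## 5. Maxwell molecules at finite turbulent intensity

Let $\gamma=0$, and let the density equal $1$ without fluctuation. In the mean rest frame, the general data are

$$\mu=\Big(1,\,0,\,3T+\sum_i|u_i|^2\Big),\qquad c_i=(0,u_i,3\theta_i),\quad i=1,\dots,4.$$

The Reynolds stress is $\sum u_iu_i^{\mathsf T}$, the velocity–temperature covariance is $\sum\theta_iu_i$, and $(\delta T)^2=\sum\theta_i^2$.

**Result 5.** *If $\delta T<T$, then for arbitrary $u_i$ there is exactly one turbulent equilibrium with these data whose $f$ and $\phi_i$ are continuous and bounded by a Gaussian.*

The condition $\delta T<T$ is already necessary for the bimodal state.

*Fourier form.* Put $\hat h(\xi)=\int e^{-i\xi\cdot v}h\,dv$ and $\xi^\pm=(\xi\pm|\xi|e)/2$. Bobylev's identity [8] reads

$$\widehat{Q(g,h)}(\xi)=\langle\hat g(\xi^+)\hat h(\xi^-)\rangle-\tfrac12\big[\hat g(\xi)\hat h(0)+\hat g(0)\hat h(\xi)\big].\tag{19}$$

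Take Hermitian Dirac matrices with $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=2\delta_{ij}$, and set $G=\hat f+\sum\hat\phi_i\Gamma_i$. The symmetry $e\to-e$ cancels the products with $i\ne j$, so (2) becomes

$$G(\xi)=\langle G(\xi^+)G(\xi^-)\rangle,\qquad G(0)=1.\tag{20}$$

*Uniqueness.* Suppose two analytic solutions have the same data. The lowest homogeneous Taylor term $H$ of their difference has degree $k\ge2$, is harmonic if $k=2$, and satisfies

$$H(\xi)=2\langle H(\xi^+)\rangle.\tag{21}$$

For $k=2$, the mean value property gives $H=H/2$. For $k\ge3$, since $|\xi^+|^2/|\xi|^2$ is uniform on $[0,1]$, we get $\max|H|\le\frac4{k+2}\max|H|$ on the unit sphere. In both cases $H=0$.

*An entire solution.* Since $|\xi^+|^2+|\xi^-|^2=|\xi|^2$, multiplication by $e^{-t|\xi|^2/2}$ preserves (20). Its only effect on the data is to replace $T$ by $T+t$. For large $t$ the covariance is small in thermal units, and Result 1 supplies a solution. Undoing the multiplication gives an entire solution $G$ with the original data. In the matrix operator norm it satisfies $|G(\xi)|\le Ce^{C|\xi|^2}$ for complex $\xi$.

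*Decay for real $\xi$.* Put $J=\sum(u_i\cdot\xi)\Gamma_i$ and $\Theta=T+\sum\theta_i\Gamma_i$. The polynomial

$$1-iJ-\tfrac12J^2-\tfrac12|\xi|^2\Theta$$

has the prescribed data and solves (20) to second order. By the case $k=2$ above, it is the second Taylor polynomial of $G$. Hence

$$G^\dagger G=1-|\xi|^2\Theta+O(|\xi|^3).$$

The eigenvalues of $\Theta$ are $T\pm\delta T$. For $0<T_1<T-\delta T$, the function $N(\xi)=|G(\xi)|e^{T_1|\xi|^2/2}$ is therefore below $1$ for small $\xi\ne0$. At a nonzero point of least modulus where $N=1$, Eq. (20) would give $1\le\langle N(\xi^+)N(\xi^-)\rangle<1$. So $N\le1$ everywhere.

*Decay in $v$.* For real $\xi$ and a real unit vector $a$, consider $s\mapsto G(\xi+sa)$ on the half-disc $|s|\le|\xi|/2$, $\operatorname{Im}s\ge0$. It is bounded by $e^{-T_1|\xi|^2/8}$ on the diameter and by $Ce^{C|\xi|^2}$ on the arc. The two-constants theorem gives $|G(\xi+ita)|\le Ce^{-c|\xi|^2}$ for $0\le t\le c|\xi|$, with $c$ small. Using the growth bound for larger $t$, we find

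$$|G(\xi+ita)|\le Ce^{-c|\xi|^2+Ct^2}\qquad(t\ge0).$$

Shift the contour of Fourier inversion by $itv/|v|$. Then $f$ and $\phi_i$ are bounded by $Ce^{Ct^2-t|v|}$, and the choice $t=|v|/2C$ gives a Gaussian bound (Q.E.D.).

One family of rank four has a closed form. Take (4) with $n_\pm=1$ and $u_\pm=0$. For any $\sigma$, add the three modes

$$\phi_j=-\frac{\sigma}{T_+-T_-}\,\frac{\partial}{\partial v_j}\int_{T_-}^{T_+}\frac{e^{-|v|^2/2T}}{(2\pi T)^{3/2}}\,dT.\tag{22}$$

Apart from a common Gaussian factor, $\hat f=\cosh y$ and $\hat\phi_j=-i\sigma\xi_j\sinh y/y$, where $y=(T_+-T_-)|\xi|^2/4$. Then $\sum_jQ(\phi_j,\phi_j)=0$ because $\xi^+\cdot\xi^-=0$. The azimuthal mean of $\xi^+$ is $t\xi$, with $t=|\xi^+|^2/|\xi|^2$. Hence $L_f\phi_j=0$ reduces to the identity

$$2\int_0^1\sinh(ty)\cosh((1-t)y)\,dt=\sinh y .$$

This solution combines isotropic velocity turbulence with uncorrelated temperature turbulence, both of finite intensity.

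## 6. Concluding remarks

The bimodal Maxwellians are the rank-one members of a family of turbulent equilibria indexed by the full conserved covariance. Their rate law extends to this family, with $\delta n$ replaced by $\rho\,\delta n$, as long as $\eta^2(1+\beta)$ is small. The exact solution (15) shows that the range cannot be enlarged in general.

These statements concern the closed equations (2). The untruncated hierarchy admits every mixture of Maxwellians, and its rate is not determined by a covariance. Positivity of $f_2$ is claimed only in the range given after (9). Dynamical stability, reactants of unequal mass, and hard spheres far from every bimodal state have not been treated.

## Appendix A. Comparison principle and regularity

Let $P$ be a Maxwellian or a positive combination of two, with density $n_P$. Then $L_P=K_P-\nu_P$, where

$$\nu_P=\int V^\gamma P_*\,dv_*,\qquad K_Ph=\int V^\gamma\big[2\langle h'P'_*\rangle-Ph_*\big]dv_*.$$

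The function $\nu_P$ is comparable to $\nu$, and $\nu_P\sim n_P|v|^\gamma$ at infinity. Let $\bar K_P$ and $\bar Q$ denote $K_P$ and $Q$ with all signs made positive, and put $D_P=\nu_P-\bar K_P$.

For a Maxwellian $N$ and a weight $w$, the identity $N'N'_*=NN_*$ gives

$$\frac{\bar K_P(Nw)}{Nw}=\int V^\gamma N_*\left[2\Big\langle\frac{w'}{w}\Big(\frac PN\Big)'_*\Big\rangle+\frac PN\,\frac{w_*}{w}\right]dv_*.\tag{A1}$$

As $|v|\to\infty$ at fixed $v_*$, the ratios $|v'|^2/|v|^2$ and $|v'_*|^2/|v|^2$ tend to $t$ and $1-t$. Here $t=(1+e\cdot v/|v|)/2$ is uniform on $[0,1]$. If $N$ is hotter than the components of $P$, dominated convergence with $w=1$ gives

$$\bar K_PN=o(\nu N).\tag{A2}$$

In particular, $\bar K_Pm\le\frac12\nu_Pm$ outside some ball $\mathcal B_0$.

The following is a stationary version of the comparison method of Gamba, Panferov and Villani [9].

**Comparison principle.** *Let finitely many $h_j\in X$ satisfy $L_{P_j}h_j=S_j+\mathcal N_j(h)$, where $\mathcal N_j$ is a sum of terms $\pm Q(h_k,h_l)$. Let $\bar{\mathcal N}_j$ be the corresponding sum of terms $\bar Q$. Suppose nonnegative $Z_j\in X$ satisfy $|h_j|\le Z_j$ on a ball containing $\mathcal B_0$, and*

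$$D_{P_j}Z_j\ge|S_j|+\bar{\mathcal N}_j(Z)$$

*outside it. If $\mathcal N=0$, or if $h$ and $Z$ are small in $X$, then $|h_j|\le Z_j$ everywhere.*

To prove this, put $y_j=(|h_j|-Z_j)_+$, which vanishes on the ball. Outside it, $|h|\le Z+y$ gives

$$\nu_{P_j}y_j\le\bar K_{P_j}y_j+\bar{\mathcal N}_j(Z+y)-\bar{\mathcal N}_j(Z).$$

Thus $\|y\|\le(\frac12+C\|Z\|+C\|h\|)\|y\|$, where $C$ is independent of the ball and vanishes if $\mathcal N=0$. Hence $y=0$ (Q.E.D.).

*Fredholm property.* In Carleman's representation [10], the first term of $K_P$ has kernel

$$\frac{2}{\pi|v-v'|}\int_{b\perp(v-v')}\big(|v-v'|^2+|b|^2\big)^{(\gamma-1)/2}P(v+b)\,d^2b .$$

It is continuous off the diagonal and at most $C|v-v'|^{\gamma-2}$. The second term has a continuous kernel. So $K_P$ maps the unit ball of $X$ to a locally bounded, locally equicontinuous family. By (A2) and the Arzelà–Ascoli theorem, $\nu_P^{-1}K_P$ is compact on $X$. Therefore $L_P:X\to Y$ is Fredholm of index zero. Its range lies in $Y_0$, and $X_0,Y_0$ both have codimension five. Hence $L_P:X_0\to Y_0$ also has index zero, and is invertible if it is injective.

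*One Maxwellian.* Let $P$ be a Maxwellian and $L_Ph=0$. By (A2) and comparison, $h$ is bounded by a multiple of any slightly hotter Maxwellian. Thus $\varphi=h/P$ satisfies $\int\nu P\varphi^2<\infty$, and

$$0=-4\int\varphi L_Ph\,dv=\iint V^\gamma PP_*\langle(\varphi'+\varphi'_*-\varphi-\varphi_*)^2\rangle\,dv\,dv_* .$$

So $\varphi$ is a combination of $1,v,|v|^2$, and $\Pi h=0$ forces $h=0$.

*Two Maxwellians.* The family $tL_{M_+}+(1-t)L_{M_-}$ is analytic in $t$, has index zero on $[0,1]$, and is invertible at $t=0$. By the analytic Fredholm theorem it is singular for at most finitely many $t\in[0,1]$. These values give the exceptional density ratios.

*Maxwell molecules.* If $\gamma=0$ and $h\in X_0$ is a null vector of $L_P$, then (19) shows that the lowest Taylor term of $\hat h$ satisfies (21). That term has degree at least two and is harmonic if the degree is two. The argument following (21) gives $h=0$.

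## Appendix B. The high-energy tail

### B.1 Weights

For $0<\lambda\le1$ and $0<\kappa\le\kappa_0$, put

$$z=1+\lambda|v|^2/2,\qquad w_s=\min(z,\kappa^{-1})^se^{\kappa z},\qquad\omega=e^{\kappa z}-1-\kappa z.$$

Fix $\kappa_0$ so small that $\int Me^{\kappa_0E}dv<\frac32$ and $ME^2e^{\kappa_0E}\le Cm$. Constants below are independent of $\lambda$ and $\kappa$, and $\asymp$ denotes comparability.

Treating $\kappa z\le1$ and $\kappa z\ge1$ separately gives, for $0<s\le s'\le2$,

$$w_s\le w_{s'}\le\kappa^{s-s'}w_s,\qquad w_s\asymp z^s+\kappa^{-s}\omega,\qquad w_2\asymp\kappa^{-2}\omega.\tag{B1}$$

We have $z'+z'_*=z+z_*$ and $z_*\le E_*$. Regarding the weights as functions of $z$, both $w_s(z')w_{s'}(z'_*)$ and $w_s(z)w_{s'}(z_*)$ are therefore at most

$$w_{s+s'}(z+z_*)\le w_{s+s'}(z)\,(1+E_*)^{s+s'}e^{\kappa_0E_*}.$$

Consequently

$$\bar Q(Mw_s,Mw_{s'})\le C\nu Mw_{s+s'}.\tag{B2}$$

### B.2 Barriers

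We need pointwise inequalities of Povzner's type (see [10] for the classical ones). Take $P=M$, or take $P=M_-$ or $f^0$ under the hypothesis

$$M_-\le CMe^{-cz}.\tag{B3}$$

As $z\to\infty$, the ratio $P/(n_PM)$ tends to a limit $\vartheta$. It equals $1$, $0$ and $1/(1+n_-)$ in the three cases.

Use (A1) with $N=M$ and $w=z^s$, $s>0$, along any sequence with $z\to\infty$. The parameters $\lambda$ and $M_-$ may vary along it, with $n_-$ bounded away from zero. We have $z'/z\to t$, $z'_*/z\to1-t$ and $z_*/z\to0$. All three ratios are at most $1+E_*$. Dominated convergence gives, uniformly,

$$D_P(Mz^s)=\Big(1-\frac{2\vartheta}{1+s}+o(1)\Big)\nu_PMz^s.\tag{B4}$$

Since $\omega=(\kappa z)^2\int_0^1(1-t)e^{t\kappa z}dt$, we have $\omega'/\omega\le(z'/z)^2e^{\kappa_0E_*}$ and $\omega_*/\omega\le(z_*/z)^2e^{\kappa_0E_*}$. The same argument bounds the upper limit of $\bar K_P(M\omega)/(\nu_PM\omega)$ by $\frac23\int Me^{\kappa_0E}dv<1$. Hence

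$$D_P(M\omega)\ge c\nu M\omega\qquad\text{for large }z.\tag{B5}$$

For $P=M$ and $s=1$, the leading coefficient in (B4) vanishes. In this case the exact relation $2\langle z'\rangle=z+z_*$ gives

$$D_M(Mz)\ge-C\nu M.\tag{B6}$$

### B.3 Outer estimate

Assume (B3) and $n_->\frac13$. Let a solution of (7) be small in $X$, and suppose that for each $R$

$$|\phi_i|\le C_R\zeta M\ \ (i\ge1),\qquad|r_\pm|\le C_R\zeta^2M\qquad\text{on }z\le R.\tag{B7}$$

We claim that, for $\zeta$ below a threshold $\zeta_0$,

$$|\phi_i|\le C\zeta z^{1/2}e^{C\zeta^2z}M,\qquad|r_\pm|\le C\zeta^2z\,e^{C\zeta^2z}M\qquad\text{for all }v.\tag{B8}$$

Choose $p$ with $\max\{0,(1-n_-)/(1+n_-)\}<p<\frac12$. Put $\kappa=\Lambda\zeta^2$ and

$$Z_\phi=A\zeta M(z^p+\kappa^{-p}\omega),\qquad Z_r=B\zeta^2M(2z-z^{2p}+\kappa^{-1}\omega).$$

Write $\Omega=z^{2p}+\kappa^{-1}\omega$. By (B4)–(B6), there is a fixed $R$ such that for $z>R$

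$$D_{f^0}Z_\phi\ge cA\zeta\nu Mw_p,\qquad D_{M_\pm}Z_r\ge cB\zeta^2\nu M\Omega.$$

For $M_+$, the term $-z^{2p}$ contributes positively because $2p<1$, and it outweighs (B6). For $M_-$, the term $2z$ dominates because $\vartheta=0$.

On the other side, $Z_\phi\le CA\zeta Mw_p$ and $Z_r\le CB\zeta^2Mw_1$. Thus (B1) and (B2) give

$$\bar Q(Z_\phi,Z_\phi)\le CA^2\zeta^2\nu M\Omega,\qquad\bar Q(Z_r,Z_r)\le\frac{CB^2}{\Lambda}\zeta^2\nu M\Omega,\qquad\bar Q(Z_r,Z_\phi)\le\frac{CAB}{\Lambda}\zeta\nu Mw_p.$$

Enlarge $R$ so that $\{z\le R\}\supset\mathcal B_0$. Take $A\ge C_R$, then $B\ge C_R$ large compared with $A^2$, then $\Lambda$ large compared with $B$. Finally take $\zeta_0$ so small that $\kappa\le\kappa_0$ and both barriers are small in $X$. The comparison principle applies to (7) and proves (B8).

In regime (ii), take $\lambda=1$ and $\zeta=\eta$. Hypothesis (B3) holds because $T_-<T_+$. Analytic dependence in Result 1 gives $\|r_\pm\|\le C\eta^2$ and $\|\phi_i\|\le C\eta$, hence (B7). This proves (8) in regime (ii).

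### B.4 Inner estimate for weak turbulence

In regime (i), the two Maxwellians separate only at large energy, so (B7) needs a further argument. Write

$$M_-=M\exp(\chi_0-\delta|v|^2/2),\qquad\ell=\delta+\eta^2.$$

Here $\chi_0$ is affine in $v$, its coefficient norm is $|\chi_0|\le C\eta$, and $0\le\delta\le C\eta$. The last bound in (8) follows at once.

For now take $\lambda=1$ and $\kappa=\Lambda_1\ell$, with $\Lambda_1$ a large constant and $\eta$ small enough that $\kappa\le\kappa_0$. Put $L=L_M$ and $|h|_s=\sup|h|/(Mw_s)$.

If $S\in Y_0$ and $|S|\le\nu Mw_{3/2}$, then $\|L^{-1}S\|\le C$. Compare $L^{-1}S$ with a large multiple of $M(E^{3/2}+\kappa^{-3/2}\omega)$, using (B4) and (B5) with $P=M$. This gives

$$|L^{-1}S|_{3/2}\le C.\tag{B9}$$

Define

$$[h]=\inf_{\chi\ \text{affine}}\big\{|\chi|+\kappa^{-1/2}|h-M\chi|_1\big\}.$$

For fixed $\kappa$ this norm is equivalent to $|\cdot|_1$, and it is complete. By (B1), $|h|_{1/2}\le C[h]$, and clearly $[h]\le\kappa^{-1/2}|h|_1$. We claim that

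$$|L^{-1}Q(g,h)|_1\le C[g][h].\tag{B10}$$

Write $g=M\chi+\tilde g$ and $h=M\tilde\chi+\tilde h$, nearly attaining the infima. Then

$$Q(g,h)=Q(M\chi,M\tilde\chi)+Q(\tilde g,h)+Q(M\chi,\tilde h).$$

The function $N=Me^{a\chi+b\tilde\chi}$ is a Maxwellian. Differentiating $Q(N,N)=0$ in $a$ and $b$ at zero gives $2Q(M\chi,M\tilde\chi)=-L(M\chi\tilde\chi)$. So $L^{-1}$ of the first term is $M$ times a quadratic polynomial with coefficients $O(|\chi||\tilde\chi|)$, which obeys (B10). By (B2), the other two terms are at most $C\kappa^{1/2}[g][h]\,\nu Mw_{3/2}$. Now (B9) and $\kappa^{1/2}w_{3/2}\le w_1$ complete the proof of (B10).

Put $d=M_--M$ and $q=\chi_0-\delta|v|^2/2$. Since $|q|\le C(\sqrt{\ell E}+\ell E)$,

$$|e^q-1-\chi_0|\le\delta E+q^2e^{|q|}\le C(e^{C_1\ell E}-1)\le C\ell\,\frac{e^{\kappa E}-1}{\kappa}\le C\ell w_1 .$$

The third inequality uses convexity and $\Lambda_1\ge C_1$. Hence $[d]\le C\ell^{1/2}$.

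For $i\ge1$, let $g_i$ be the null vector of $L$ with moments $c_i$. As $\tau\cdot c_i=0$, the corresponding null vector at the Maxwellian with moments $\mu$ is that Maxwellian times an affine function. The parameters of $M$ differ from its parameters by $O(\eta)$. Therefore $g_i=M(\chi_i+b_i|v|^2)$ with $|\chi_i|\le C\eta$ and $|b_i|\le C\eta^2$. Since $\kappa\ge\eta^2$, we obtain $[g_i]\le A_1\eta$. None of these constants depends on $\Lambda_1$.

Equations (7), together with the moment conditions, take the form

$$\begin{aligned}
r_+&=-L^{-1}\Big[Q(r_+,r_+)+\sum_{i\ge1}Q(\phi_i,\phi_i)\Big],\\
r_-&=-L^{-1}\Big[Q(2d+r_-,r_-)+\sum_{i\ge1}Q(\phi_i,\phi_i)\Big],\\
\phi_i&=g_i-L^{-1}Q(d+r_++r_-,\phi_i).
\end{aligned}$$

On the ball $[r_\pm],[\phi_i]\le2A_1\eta$, estimate (B10) bounds the Lipschitz constant of the right side by $C(\ell/\kappa)^{1/2}=C\Lambda_1^{-1/2}$. For large $\Lambda_1$ the right side is thus a contraction of the ball into itself. At its fixed point, (B10) also gives $|r_\pm|_1\le C\eta^2+C\Lambda_1^{-1/2}|r_\pm|_1$. Hence

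$$|r_\pm|\le C\eta^2E\,e^{\Lambda_1\ell E}M,\qquad|\phi_i|\le C\eta E^{1/2}e^{\Lambda_1\ell E}M.\tag{B11}$$

By uniqueness, this fixed point is the equilibrium of Result 1.

Finally put $\zeta=\eta/\sqrt\ell$, and take $\zeta_0\le\frac12$. If $\zeta>\zeta_0$, then $\ell\le C\eta^2$, and (B11) is already (8).

If $\zeta\le\zeta_0$, apply B.3 with $\lambda=\ell$ and $p=\frac14$. Since $\ell E\le z$, the bounds (B11) imply (B7). Since $\delta\ge\ell/2$, we have $M_-/M\le\exp(C\sqrt z-(z-1)/2)$, which implies (B3). The constants in both hypotheses are independent of $\zeta_0$. For $z\ge2$ we have $\zeta^2z\le2\eta^2E$, so (B8) gives (8). For $z\le2$, (B11) gives (8) directly. This completes the proof of Result 2 (Q.E.D.).
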